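\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\cN{\mathcal N}\def\cG{\mathcal G}\def\cT{\mathcal T}
\def\g{\mathfrak g}\def\fm{\mathfrak m}\def\bd{\boldsymbol\delta}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator{\Ber}{Ber}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\str}{str}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\title{$\cN=4$ Super Weil--Petersson Volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the fatgraph connections of the $\cN=2$ super-Teichm\"uller theory of Ip, Penner and Zeitlin, we compute the volumes of the moduli spaces of bordered $\cN=4$ super hyperbolic surfaces, i.e., of flat $PSU(1,1|2)$ connections of Fuchsian type, in every genus. The volumes are Berezin integrals with a cutoff on short geodesics. We prove that the cutoff can be removed, that different $SU(2)$ spins decouple, and that the volumes of spin $J-\frac12$ obey topological recursion for $y=J\sin(2\pi z)/(2\pi(J^2-z^2)^2)$. This confirms, for all stable topologies, the matrix model proposed by Turiaci and Witten for $\cN=4$ JT supergravity. The same argument proves their $\cN=2$ recursion for integer charges.
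\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief overview of volumes and super volumes}
Let $F=F_g^n$ be an oriented surface of genus $g$ with boundary components $\partial_1,\dots,\partial_n$, where $n\ge1$ and $2g-2+n>0$. Mirzakhani \cite{M1} found a recursion for the Weil--Petersson volumes of the moduli spaces of hyperbolic structures on $F$. Eynard and Orantin \cite{EO} recognized it as topological recursion, and Saad, Shenker and Stanford \cite{SSS} deduced that JT gravity has the genus expansion of a matrix integral.

In supergravity $PSL_2(\R)$ is replaced by a supergroup $G$. We treat $\cN=2m$ for $m=1,2$, where $G$ is a form of $OSp(2|2)$ or is $PSU(1,1|2)$. Its underlying group is $(SL_2(\R)\times K)/\pm1$, with $K=U(1)$ or $SU(2)$ respectively. The super-Teichm\"uller space is
$$T(F)=\mathrm{Hom}'(\pi_1(F),G)/G,$$
where the prime selects the representations whose projection to $PSL_2(\R)$ uniformizes $F$ with geodesic boundary. A hyperbolic element $g$ has a length $\ell(g)$ and an R-symmetry holonomy $k(g)\in K$, defined up to conjugacy. Both have nilpotent parts.

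Since $\pi_1(F)$ is free, Haar measure on $G$ induces a Berezinian measure $\mu$ on $T(F)$. This is the torsion measure of the path integral \cite{W,SW,TW}, and the mapping class group $MC(F)$ preserves it. Let $g_i$ be the boundary holonomies and put $\nu=\mu\prod_i\Theta(g_i)$, where $\Theta$ is the inverse Weyl denominator \eqref{Theta}. With this factor, surfaces are glued by $\ell\,d\ell$ as in the bosonic case. For lengths $b_i>0$ and irreducible representations $\lambda_i$ of $K$, with characters $\chi_{\lambda_i}$, set
\begin{equation}\label{bracket}
\<U\>=\int_{T(F)/MC(F)}U\,\prod_{i=1}^n\delta(\ell(g_i)-b_i)\,\chi_{\lambda_i}(-k(g_i))\;\nu .
\end{equation}
The sign makes the Neveu--Schwarz holonomy the identity.

A Berezin integral over a non-compact space needs a cutoff. Fix a smooth $f:\R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and put
$$f_\delta(\ell)=f(\ell/\delta),\qquad f_0=0,\qquad \Phi_\delta=\prod_\gamma\big(1-f_\delta(\ell_\gamma)\big),$$
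where $\gamma$ runs over non-peripheral simple closed curves. The \emph{volume} is $V_{g,n}=\lim_{\delta\to0}\<\Phi_\delta\>$.

\subsection{Review of earlier results}
For $\cN=1$, Stanford and Witten \cite{SW} derived the analogue of Mirzakhani's recursion, and Norbury \cite{No} related it to intersection theory. The super McShane identity for the once-punctured torus was proved in \cite{HPZ}. For $\cN=2$, Turiaci and Witten \cite{TW} derived a recursion, at a physical level of rigor, and matched it with independent matrix ensembles, one for each charge.

The $\cN=4$ theory governs near-BPS black holes in four dimensions \cite{HITZ}. Here Turiaci and Witten computed the disk and the cylinder. On this evidence they proposed independent ensembles labeled by $J=\frac12,1,\frac32,\dots$, with densities
\begin{equation}\label{density}
\rho_J(E)\ \propto\ J\,E^{-2}\sinh\big(2\pi\sqrt{E-J^2}\big).
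\end{equation}
These ensembles were constructed non-perturbatively in \cite{JU}, and the polynomials which they predict for the volumes were studied in \cite{AJS}. To our knowledge, the prediction has not been derived from the moduli spaces.

Our starting point is an idea of Ip, Penner and Zeitlin \cite{IPZ}, which builds on \cite{PZ}. The odd invariants of an ideal triangle are defined only up to R-symmetry, so adjacent triangles are compared by an R-symmetry connection on the dual fatgraph. Each holonomy then becomes a product of edge factors and of corner factors which depend only on odd variables. We use this to control the measure and the odd expansions uniformly as the surface degenerates.

\subsection{Outline of the paper}
Sections \ref{s:circle} and \ref{s:orbits} describe the action of $G$ on points, pairs and triples in the super circle. In Section \ref{s:fat} we express $\nu$ in fatgraph coordinates and obtain the first result.

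\begin{Thm}\label{exists}
The limit $V_{g,n}$ exists and does not depend on $f$.
\end{Thm}

Section \ref{s:basic} contains the calculation for a pair of pants. Put $d_\lambda=\dim\lambda$ and
$$P_\lambda(z)=\begin{cases}q^2/4-z^2&\text{if $\cN=2$ and $\lambda$ has charge $q\in\mathbb Z$,}\\ (J^2-z^2)^2&\text{if $\cN=4$ and $d_\lambda=2J$.}\end{cases}$$
The answer is a differential operator applied to one half of Mirzakhani's kernel:
$$D_\lambda(b,x)=\frac1{d_\lambda}P_\lambda(\partial_x)D(b,x),\qquad D(b,x)=\log\frac{e^{b/2}+e^{x/2}}{e^{-b/2}+e^{x/2}}.$$
Rescaling Haar measure multiplies $V_{g,n}$ by a constant to the power $2g-2+n$. We fix this constant in Proposition \ref{pants}.

In Section \ref{s:mcshane} we prove a McShane identity. Berezin integrals have no positivity, so integrating it term by term needs a further argument. The necessary estimate is in Section \ref{s:short}, and Section \ref{s:vol} gives the two main results.

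\begin{Thm}\label{recursion}
The volume $V_{g,n}$ vanishes unless all $\lambda_i$ equal one representation $\lambda$. In that case
$$V_{0,3}=P_\lambda(0)/d_\lambda,\qquad bV_{1,1}(b)=\int_0^\infty D_\lambda(b,2x)\,x\,dx,$$
and for all other $(g,n)$, with $S=\{2,\dots,n\}$,
\begin{align*}
b_1V_{g,n}(b_1,b_S)={}&\int_0^\infty\!\!\int_0^\infty D_\lambda(b_1,x+x')\Big[V_{g-1,n+1}(x,x',b_S)\\
&\qquad+\sum V_{g_1,|S_1|+1}(x,b_{S_1})V_{g_2,|S_2|+1}(x',b_{S_2})\Big]xx'\,dx\,dx'\\
&+\sum_{j\in S}\sum_\pm\int_0^\infty D_\lambda(b_1,x\pm b_j)\,V_{g,n-1}(x,b_{S\setminus j})\,x\,dx .
\end{align*}
The first sum is over ordered splittings $g=g_1+g_2$, $S=S_1\sqcup S_2$, and unstable terms are omitted.
\end{Thm}

\begin{Thm}\label{TR}
The volumes are even polynomials in the $b_i$. Their Laplace transforms $W_{g,n}=\int V_{g,n}\prod_ib_ie^{-z_ib_i}db_i$ satisfy topological recursion for
$$x(z)=z^2,\qquad y_\lambda(z)=\frac{d_\lambda\sin2\pi z}{4\pi P_\lambda(z)},\qquad W_{0,2}=\frac1{(z_1-z_2)^2}.$$
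That is, with $W_{0,1}=0$ and summing over all ordered splittings,
\begin{multline*}
W_{g,n}(z_1,z_S)=\Res_{z=0}\frac{dz}{4(z_1^2-z^2)y_\lambda(z)}\Big[W_{g-1,n+1}(z,-z,z_S)\\
+\sum W_{g_1,|S_1|+1}(z,z_{S_1})W_{g_2,|S_2|+1}(-z,z_{S_2})\Big].
\end{multline*}
\end{Thm}

For $\cN=4$ and $E=J^2-z^2$ this is the spectral curve of \eqref{density}, so the volumes are those predicted by \cite{TW}. We make no non-perturbative claim, and we do not treat $\cN=3$ or large $\cN=4$. Conventions are collected in Appendix \ref{s:conv} and examples in Appendix \ref{s:ex}.

\section{Super circle and $G$-action}\label{s:circle}
We write supermatrices in blocks of sizes $1,m,1$, with the middle indices odd, and work modulo scalars. The supergroup $G\subset PGL(2|m)$ has Lie superalgebra $\g=\mathfrak{sl}(2|1)$ or $\mathfrak{psl}(2|2)$. Its underlying group is generated by $SL_2(\R)$ in the four corners and $K$ in the middle. Let $\theta=(\xi,\eta)$ consist of an odd column and an odd row. It takes values in a $2m$-dimensional $K$-module $\mathsf V$, with $k\theta=(k\xi,\eta k^{-1})$. Put $l(t,k)=\mathrm{diag}(e^{t/2},k,e^{-t/2})$ and
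$$u(x,\theta)=\begin{pmatrix}1&\eta&x+\frac12\eta\xi\\0&1&\xi\\0&0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&0&1\\0&1&0\\-1&0&0\end{pmatrix}.$$
The elements $l$ and $u$ form subgroups $L$ and $U^+$. We set $U^-=wU^+w^{-1}$ and $dl=dt\,dk$, where $K$ has volume one. Then
\begin{gather*}
u(x,\theta)u(x',\theta')=u\big(x+x'+\tfrac12(\eta\xi'-\eta'\xi),\,\theta+\theta'\big),\\
l\,u(x,\theta)\,l^{-1}=u(e^tx,e^{t/2}k\theta),\qquad l^w:=w^{-1}lw=l(-t,k),\qquad w^2=-1\in K.
\end{gather*}
We write $\g=\bigoplus_{|i|\le2}\g_i$, where $l(t,1)$ acts on $\g_i$ by $e^{it/2}$.

The \emph{super circle} is $G/LU^-$, with base point $o$ and with $\infty=wo$. We identify the finite point $u(x,\theta)o$ with $u(x,\theta)$. The element $l(t,k)$ multiplies $dp=dx\,d\theta$ by $e^{\rho t}$, where $\rho=1-m$. If $p$ and $gp$ are finite, the cocycle $j(g,p)\in L$ is defined by requiring that $g$ times the matrix $p$ lie in $(gp)\,j(g,p)\,U^-$.

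An element $g$ with hyperbolic body has exactly two fixed points, by the implicit function theorem. Hence it is conjugate to $l(\ell,k)$ with $\ell>0$, uniquely up to $L$. This defines $\ell(g)$ and $k(g)$. Put
\begin{equation}\label{Theta}
\Theta(g)=\frac{e^{m\ell/2}\det_{\mathsf V}(1-e^{-\ell/2}k)}{2\sinh(\ell/2)}.
\end{equation}
Let $\delta_g(p',p)=\Ber(d_pg)^{1/2}\delta(p'-gp)$ be the kernel of $g$ acting on half-densities.

\begin{Lem}\label{fixed}
For hyperbolic $l\in L$ we have $|\Ber_{\g/\g_0}(1-\Ad l)|=\Theta(l)^{-2}$. The integral of $\delta_g(p,p)\,dp$ near either fixed point of a hyperbolic element $g$ is $\Theta(g)$.
\end{Lem}
\begin{proof}
The element $l(t,k)$ acts on $\g_{\pm2}$ by $e^{\pm t}$ and on $\g_{\pm1}\cong\mathsf V$ by $e^{\pm t/2}k$. Both claims follow from $\det_{\mathsf V}(1-e^{t/2}k)=e^{mt}\det_{\mathsf V}(1-e^{-t/2}k)$.
\end{proof}

\section{Orbits of pairs and triples in the super circle}\label{s:orbits}
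A \emph{frame} of a pair $(p,q)$ with distinct bodies is an element of $G$ taking $(o,\infty)$ to $(p,q)$. The frames of a pair form a right $L$-torsor. If $p$ is finite, exactly one frame $\phi(p,q)$ lies in $pU^-$. For finite $p,q$, define $l(p,q)\in L$, with components $t(p,q)$ and $k(p,q)$, by $\phi(q,p)=\phi(p,q)\,w\,l(p,q)$. Since $g\phi(p,q)=\phi(gp,gq)j(g,p)$, we have
\begin{equation}\label{cov}
l(gp,gq)=j(g,p)^w\,l(p,q)\,j(g,q)^{-1},\qquad l(q,p)^{-1}=-l(p,q)^w .
\end{equation}
In particular $\sigma(p,q)=e^{\rho t(p,q)}dp\,dq$ is a $G$-invariant density on pairs.

\begin{Prop}\label{pair}
If $p^{-1}q=u(x,\theta)$ with $x>0$, then
$$e^{-t(p,q)}=x^2-\tfrac14(\eta\xi)^2,\qquad k(p,q)=\exp\Big(-\frac{\xi\eta+\frac12\eta\xi}{x}\Big).$$
\end{Prop}
\begin{proof}
We have $u(x,\theta)\in U^-w\,l(p,q)\,U^-$. Three quantities are constant on this double coset: the top right entry, the top right entry of the inverse, and the Schur complement $g_{22}-g_{23}g_{13}^{-1}g_{12}$. With $x_\pm=x\pm\frac12\eta\xi$ they give $l(p,q)=\mathrm{diag}(x_-^{-1},\,1-\xi\eta/x_+,\,x_+)$. Multiply by the scalar $(x_-/x_+)^{1/2}$ and take the logarithm of the middle block, using $(\xi\eta)^2=(\eta\xi)\xi\eta$ and the vanishing of monomials of degree greater than four.
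\end{proof}

\begin{Lem}\label{edge}
There is a constant $c_0\ne0$ such that, for pairs $(p,q)$, $(p',q')$ with frames $\phi,\phi'$,
$$\int_GU(g)\,\delta_g(p',p)\,\delta_g(q',q)\,dg=c_0\,\sigma(p,q)^{1/2}\sigma(p',q')^{1/2}\int_LU(\phi'l\phi^{-1})\,dl .$$
\end{Lem}
\begin{proof}
Both sides are covariant under $G\times G$, which acts transitively on the tuples with $g(p,q)=(p',q')$.
\end{proof}

The next statement is our version of the standard position and the prime transformations of \cite{IPZ}.

\begin{Prop}\label{triple}
Every positively ordered triple is equivalent to $(o,u(1,\theta),\infty)$, by a transformation which is unique up to $K$. The sides $(o,\infty)$, $(\infty,u(1,\theta))$, $(u(1,\theta),o)$ have $K$-equivariant frames $\phi_i(\theta)$, $i\in\mathbb Z/3$, such that the \emph{corner factors} satisfy
$$\phi_i^{-1}\phi_{i+1}w\in KU^+,\qquad \phi_i^{-1}\phi_{i-1}w\in KU^- .$$
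Their bodies are $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\pm\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ respectively.
\end{Prop}
\begin{proof}
The stabilizer of $(o,\infty)$ is $L$, and the condition $x=1$ leaves $K$. At $\theta=0$ take the powers $R^i$ of the rotation of order three as frames. In general take the unique frames in $R^iU^+U^-$. The element $\phi_i^{-1}\phi_{i+1}w$ fixes $\infty$, so it lies in $LU^+$. Its $t$-component is a nilpotent $K$-invariant function of $\theta$. Replacing each $\phi_i$ by $\phi_i\,l(t_i,1)$ subtracts $t_i+t_{i+1}$ from it. Since three is odd, all three components can be made zero. The second corner factor is obtained by inverting the first.
\end{proof}

\section{Fatgraph connections and the measure}\label{s:fat}
Choose an ideal triangulation $\Delta$ of $F$ with vertices at the boundary components. Choose also a \emph{marking}, i.e., one fixed point of each boundary holonomy. A point of $T(F)$ then assigns a positively ordered triple to every lifted triangle $T$. Put these triples in standard position, with odd invariants $\theta_T$. The two frames of an edge $e$ differ by $w\,l(z_e,k_e)$, once the dual edge is oriented. Thus the $k_e$ form a $K$-connection on the dual fatgraph. The bodies of the $z_e$ are the shear coordinates \cite{P}; for $\cN=1$ see \cite{Bo}.

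\begin{Prop}\label{coord}
The data $(z_e,k_e,\theta_T)$, modulo one copy of $K$ for each triangle, are coordinates on $T(F)$ with the following properties.
\begin{enumerate}
\item The holonomy along a path in the fatgraph is a product of corner factors, in $KU^+$ for left turns and in $KU^-$ for right turns, and of edge factors $l(z_e,\pm k_e^{\pm1})$.
\item The sum of the $z_e$ around $\partial_i$ is $\pm\ell(g_i)$, with the sign given by the marking. These signs are the only restriction on $z$.
\item $\nu=\prod_T\Upsilon(\theta_T)\,d\theta_T\prod_edz_e\,dk_e$ for a fixed polynomial $\Upsilon$.
\end{enumerate}
\end{Prop}
\begin{proof}
Assertion (1) is Proposition \ref{triple}. It recovers the representation from the data, and classical shear coordinates identify the possible bodies. All turns around $\partial_i$ are of one kind, which gives (2).

For (3), write $\mu$ as the Haar measure on $G$-connections $(g_e)$ on the fatgraph, modulo gauge. Introduce a point of the super circle at each corner, and a factor $\delta_{g_e}$ at each end of each edge which matches the two adjacent corners. Integrating out the points gives $\nu$, by Lemma \ref{fixed}. Integrating out the $g_e$ instead, by Lemma \ref{edge}, gives $dz_e\,dk_e$ for each edge and a $G$-invariant density on triples for each triangle. The quotient of this density by $G$ has the form $\Upsilon(\theta)d\theta$.
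\end{proof}

A \emph{multicurve} $c$ is an ordered set of distinct, disjoint, non-peripheral simple closed curves. Let $Tw(c)$ be the group of Dehn twists along them. Primes will distinguish the two sides of a curve.

\begin{Prop}\label{glue}
For a function $U$ on $T(F-c)$,
$$\int_{T(F)/Tw(c)}U\nu=\int_{T(F-c)}U\prod_{\gamma\in c}\Big[\ell'_\gamma\,\delta(\ell'_\gamma-\ell''_\gamma)\int_K\delta(hk'_\gamma h^{-1}k''_\gamma)\,dh\Big]\nu .$$
\end{Prop}
\begin{proof}
For each $\gamma$, add to a spine of $F-c$ an edge with holonomy $h\in G$ and a $2$-cell with relation $hg'h^{-1}g''=1$. Since $\partial F\neq\emptyset$, these cells can be collapsed one after another, leaving a spine of $F$. Hence $\mu_F=\mu_{F-c}\prod\delta(hg'h^{-1}g'')\,dh$.

Conjugate $g'$ and $(g'')^{-1}$ into $L$, with $t>0$. The relation then forces $h\in L$. By Lemma \ref{fixed}, eliminating the directions $\g/\g_0$ gives $\Theta(g')\Theta(g'')$ times the same expression for the group $L$. No constant appears, since $\delta(\cdot)\,dh$ does not depend on the normalization of $dh$. The twist shifts the $t$-component of $h$ by $\ell_\gamma$, which accounts for the factor $\ell_\gamma'$.
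\end{proof}

\begin{Cor}\label{chart}
Choose a triangulation and a marking of $F-c$. At fixed $b$, the measure in Proposition \ref{glue} is
$$\prod_{\gamma\in c}\ell_\gamma\cdot dz\,d\kappa\prod_T\Upsilon(\theta_T)\,d\theta_T .$$
Here $dz$ is a Lebesgue measure on the affine space defined by the length conditions, and $d\kappa$ is Haar measure on the $K$-connections on a spine of $F$. The $k_e$ are smooth functions of $(\kappa,\theta)$ which do not depend on $z$.
\end{Cor}
\begin{proof}
The holonomies $k'_\gamma,k''_\gamma$ are words in the $k_e$ and in the $K$-components of the corner factors. Following the collapse above, solve each delta function on $K$ for one edge variable.
\end{proof}

We call $(z,\kappa,\theta)$ a \emph{chart for $c$}.

\begin{proof}[Proof of Theorem \ref{exists}]
Fix $\epsilon>0$ so small that simple closed geodesics of length at most $\epsilon$ are disjoint. For $\bd\in(0,\epsilon]^{3g-3+n}$ put
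\begin{equation}\label{Psi}
\Psi_{\bd}=\sum_{c=(\gamma_1,\gamma_2,\dots)}\frac1{|c|!}\,\Phi^c\prod_{i=1}^{|c|}(f_\epsilon-f_{\delta_i})(\ell_{\gamma_i}),\qquad\Phi^c=\prod_{\gamma\notin c}\big(1-f_\epsilon(\ell_\gamma)\big).
\end{equation}
The sum is over all multicurves, including the empty one; compare \cite{ABO}. At fixed $b$ this function has compact support on moduli space. It equals $\Phi_\delta$ when all $\delta_i=\delta$. We prove the stronger statement
\begin{equation}\label{joint}
V_{g,n}=\lim_{\bd\to0}\<\Psi_{\bd}\>\quad\text{exists.}
\end{equation}

For each topological type of $c$, let $\varphi$ be $f_R$ of the total length of a fixed filling system of non-peripheral curves in $F-c$. By Mumford compactness, for large $R$ the sum of the $MC(F-c)$-translates of $\varphi$ is at least $1$ wherever $\Phi^c\ne0$ and the curves of $c$ have length at most $\epsilon$. Let $\omega_c$ be $\varphi\Phi^c$ divided by this sum. Then $\omega_c$ is a smooth function of the lengths of finitely many non-peripheral curves in $F-c$. On its support these lengths stay in a compact subset of $(0,\infty)$.

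Now $\<\Psi_{\bd}\>$ is a fixed linear combination of the integrals of $\omega_c\prod_i(f_\epsilon-f_{\delta_i})(\ell_{\gamma_i})$ over $T(F)/Tw(c)$. In a chart for $c$, the $\ell_{\gamma_i}$ are linear functions of $z$ with no nilpotent part, and $z$ stays bounded. The rest of the integrand is smooth up to $\ell_{\gamma_i}=0$ and up to $b_j=0$, because non-peripheral curves stay hyperbolic there. Dominated convergence gives \eqref{joint}, with the same limit if the $f_{\delta_i}$ are built from another function $f$.
\end{proof}

The proof also shows that $\<\Phi_\delta\>$ is bounded uniformly in $\delta$ for $b$ in any bounded set.

\section{Basic calculation}\label{s:basic}
Consider a pair of pants with boundary holonomies $C,A,B^{-1}$, where $B=CA$ and $C=l(b,k_C)$ with $b>0$. Boundary loops are oriented so that the limit set lies in $[0,\infty]$. Let $p,q$ be fixed points of $A,B$, so that $0<p<q<Cp$. Put
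$$j(A,p)=l(t_A,k_A),\qquad j(B,q)=l(t_B,k_B),\qquad \cG=\log x(q)-\log x(p).$$
The signs of $t_A,t_B$ record the marking. We call $\cG$ the \emph{gap}. Its body is $D(b,t_A+t_B)$.

\begin{Prop}\label{pants}
Haar measure on $G$ can be normalized so that the following holds. The push-forward of
$$\cG\,\chi_\lambda(-k_C)\,\chi_{\lambda'}(-k_A)\,\chi_{\lambda''}(-k_B^{-1})\,\nu$$
under $(b,t_A,t_B)$ has density $D_\lambda(b,t_A+t_B)$ if $\lambda=\lambda'=\lambda''$, and vanishes otherwise.
\end{Prop}

The proof uses one half of the Knapp--Stein intertwining operator \cite{KS}. Let $(\pi,\mathsf W)$ be the dual of $\lambda$. On $\mathsf W$-valued functions define
$$(I_s\varphi)(p)=\int_{q>p}I_s(p,q)\varphi(q)\,dq,\qquad I_s(p,q)=e^{(\rho/2+s)t(p,q)}\pi(k(p,q)).$$
The integral converges for $\mathrm{Re}\,s\ll0$ and continues analytically to $2s\notin\mathbb Z$. Let $\Lambda$ be the Grassmann algebra on $\theta$. The operator $I_s$ preserves the finite-dimensional space $e^{-x}\Lambda\otimes\mathsf W$, where it acts by an even $K$-equivariant matrix $M(s)$.

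\begin{Lem}\label{MM}
$M(s)M(-s)=\Gamma(2s)\Gamma(-2s)P_\lambda(s)$.
\end{Lem}
\begin{proof}
Put $Q_i=\partial_{\xi_i}+\frac12\eta_i$ and $\bar Q_i=\partial_{\eta_i}+\frac12\xi_i$. These are fermionic creation and annihilation operators, so $H_i=\frac12[Q_i,\bar Q_i]$ has eigenvalues $\pm\frac12$. With $\xi,\eta$ now denoting the variables of integration, right translation by $u(x,\theta)$ acts on our space by
$$e^{-x}\prod_i\big(1+\xi_iQ_i+\eta_i\bar Q_i+\eta_i\xi_iH_i\big).$$
We integrate this against $I_s(o,u(x,\theta))$, which is given by Proposition \ref{pair}.

Let $m=1$ and $\pi(k)=k^q$. The kernel is $x^{-2s}(1+q\eta\xi/2x)$. Hence $M(s)=\Gamma(-2s)(q/2-2sH_1)$, and the claim follows.

Let $m=2$, and let $T_3,T_\pm$ be the usual generators acting on $\mathsf W$. Then $\pi(k)=e^{Y/x}$, where
$$Y=(\eta_1\xi_1-\eta_2\xi_2)T_3+\eta_2\xi_1T_++\eta_1\xi_2T_- .$$
With $\varpi=\eta_1\xi_1\eta_2\xi_2$ we have $Y^2=-2(J^2-\frac14)\varpi$ and $(\eta\xi)^2=2\varpi$. The kernel is therefore
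$$x^{1-2s}\big(1+Y/x-(J^2-s/2)\varpi/x^2\big).$$
Integrating, we find
\begin{gather*}
M(s)=\Gamma(-2s)\big[2s(2s-1)H_1H_2+2s\,\Omega-J^2+s/2\big],\\
\Omega=T_3(H_1-H_2)+T_+Q_2\bar Q_1+T_-Q_1\bar Q_2 .
\end{gather*}
Where $H_1=H_2$, we have $\Omega=0$ and the bracket equals $s^2-J^2$. Where $H_1=-H_2$, the operator $\Omega$ is twice the scalar product of a spin $J-\frac12$ and a spin $\frac12$. Its eigenvalues lie in $\{\pm J-\frac12\}$, and the bracket equals $-(s\mp J)^2$. In each case the brackets for $s$ and $-s$ have product $(J^2-s^2)^2$.
\end{proof}

On the half-line $x>0$ consider $\cT=[I_s,\log x]\,I_{-s}$, whose kernel is
\begin{equation}\label{Tker}
\cT(p,p')=\int_{p<q<p'}\big(\log x(q)-\log x(p)\big)I_s(p,q)I_{-s}(q,p')\,dq .
\end{equation}

\begin{Lem}\label{trace}
For $C=l(b,k)$ and $p=u(1,\theta)$,
$$e^{(\rho/2-s)b}\int\tr\big[\cT(p,Cp)\pi(k)\big]d\theta=\frac{\pi P_\lambda(s)\sinh sb}{s\sin2\pi s}\,\Theta(C)\tr\pi(k).$$
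\end{Lem}
\begin{proof}
Identify the functions of homogeneity $-\zeta$ with $\Lambda\otimes\mathsf W$, by writing them as $x^{-\zeta}\varphi(\theta/\sqrt x)$. Let $\mathsf d$ be half the degree operator of $\Lambda$. For homogeneous $\varphi$,
$$\Gamma(\zeta+\mathsf d)\,x^{-\zeta}\varphi(\theta/\sqrt x)=\int_0^\infty e^{-yx}\varphi(\sqrt y\,\theta)\,y^{\zeta-1}dy .$$
Moving $I_s$ past the dilation by $y$ produces a factor $y^{2s}$. Hence, for large $\mathrm{Re}\,\zeta$, the operator $I_s$ takes homogeneity $-\zeta$ to $-\zeta-2s$ by the matrix
$$\hat I_s(\zeta)=\Gamma(\zeta+2s+\mathsf d)\,M(s)\,\Gamma(\zeta+\mathsf d)^{-1}.$$
The commutator $[I_s,\log x]$ acts by $-\hat I_s'(\zeta)$. Let $c(s)$ be the scalar in Lemma \ref{MM}. Then $\cT$ acts by $\hat\cT(\zeta)=-c(s)(\hat I_s'\hat I_s^{-1})(\zeta-2s)$. All these matrices commute with $k$, so, with $\psi=\Gamma'/\Gamma$,
\begin{align*}
\str(k\hat\cT(\zeta))&=-c(s)\str\big(k\,[\psi(\zeta+\mathsf d)-\psi(\zeta-2s+\mathsf d)]\big)\\
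&=-c(s)\tr\pi(k)\int_0^\infty e^{-\zeta b}\,\frac{e^{2sb}-1}{1-e^{-b}}\,{\det}_{\mathsf V}(1-e^{-b/2}k)\,db .
\end{align*}
On the other hand $dp=x^\rho\,d\log x\;d(\theta/\sqrt x)$, and a supertrace on $\Lambda$ is the Berezin integral of the kernel over the diagonal. Thus the same quantity is the Laplace transform in $b$ of $e^{\rho b}\int\tr[\cT(p,Cp)\pi(k)]d\theta$. Compare the two expressions and use $\Gamma(2s)\Gamma(-2s)=-\pi/(2s\sin2\pi s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pants}]
The pants is glued from the triangles $(p,q,\infty)$ and $(q,Cp,\infty)$, and $B$ is an arbitrary element taking $(p,q)$ to $(Cp,q)$. By \eqref{cov},
$$X:=t_A+t_B=t(p,q)-t(q,Cp)-b,\qquad k_B=-k(q,Cp)\,k_Ck_A\,k(p,q).$$
Start from $\nu=\Theta(A)\Theta(B)\Theta(C)\,dB\,dC/G$. By Lemma \ref{fixed}, conjugating $C$ into $L$ gives the Jacobian $\Theta(C)^{-2}$, while
$$\Theta(A)\Theta(B)=e^{\rho b/2}\int\delta_B(Cp,p)\,\delta_B(q,q)\,dp\,dq .$$
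Lemma \ref{edge} now gives
$$\nu=c_1\,\Theta(C)^{-1}e^{\rho(t(p,q)+t(q,Cp)+b)/2}\,db\,dk_C\,dt_B\,dk_B\,d\theta\,dq,$$
where we have used the remaining dilation to set $p=u(1,\theta)$. We normalize Haar measure by $c_1=2$.

By Schur orthogonality, the integral of $\chi_{\lambda'}(-k_A)\chi_{\lambda''}(-k_B^{-1})$ over $k_B$ vanishes unless $\lambda'=\lambda''$. In that case it equals $d_{\lambda'}^{-1}\tr\pi\big(-k(p,q)k(q,Cp)k_C\big)$, with $\pi$ dual to $\lambda'$. So at fixed $C$ the density depends on $t_A,t_B$ only through $X$. We claim that its integral against $e^{sX}dX$, for $0<\mathrm{Re}\,s<\frac14$, is
\begin{equation}\label{lap}
2d_{\lambda'}^{-1}\Theta(C)^{-1}e^{(\rho/2-s)b}\int\tr\big[\cT(p,Cp)\pi(-k_C)\big]d\theta .
\end{equation}

The integrands agree, so only the two ends of the $q$-integral need comment. Near $q=p$ write $p^{-1}q=u(y,\sqrt y\,\theta')$. Then $X+2\log y$ is smooth in $\sqrt y$, and $\cG=O(\sqrt y)$. Also $I_s(p,q)dq$ is $y^{-2s-1}dy\,d\theta'$ times a polynomial in $\theta'$. Thus this end contributes a function holomorphic for $\mathrm{Re}\,s<\frac14$. For $\mathrm{Re}\,s\ll0$ the change of variables has no boundary term, so this function agrees with the analytic continuation used in \eqref{Tker}. The same argument applies near $q=Cp$ for $\mathrm{Re}\,s>0$.

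By Lemma \ref{trace}, \eqref{lap} equals $\overline{\chi_{\lambda'}}(-k_C)\sinh(sb)/(2sy_{\lambda'}(s))$. Integration over $k_C$ forces $\lambda=\lambda'$. Finally $\int_\R e^{sx}(1+e^{x/2})^{-1}dx=2\pi/\sin2\pi s$, applied to $\partial_bD$, gives
\begin{equation}\label{Dlap}
\int_\R e^{sx}D_\lambda(b,x)\,dx=\frac{\sinh sb}{2s\,y_\lambda(s)} .
\end{equation}
The proposition follows by uniqueness of the Laplace transform.
\end{proof}

\begin{Cor}\label{V03}
Theorem \ref{recursion} holds for $(g,n)=(0,3)$.
\end{Cor}
\begin{proof}
Replace $(A,B,p,q)$ by $(B^{-1},CA^{-1}C^{-1},q,Cp)$. This describes the same pants, and changes $(\cG,X)$ to $(b-\cG,-X)$. Now use $D(b,x)+D(b,-x)=b$.
\end{proof}

\section{McShane identity}\label{s:mcshane}
From now on $F\neq F_0^3$, and $b$ and a marking of $F$ are fixed. At $\partial_1$ we mark the attracting fixed point.

Fix a chart for a multicurve $c''$, and let $F'$ be the component of $F-c''$ containing $\partial_1$. We regard functions near a point $(z,\kappa)$ as jets in $(z,\kappa,\theta)$ of a fixed order, using invariant vector fields on $K$. These jets form a finite-dimensional algebra with nilpotent maximal ideal $\fm$ and with a norm $|\cdot|$. The implied constants in $\lesssim$ and $O(\cdot)$ \emph{do not depend on the point $(z,\kappa)$}.

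\subsection{Uniform estimates}
Follow a path in the tree dual to the lifted triangulation of $F'$. Its frames are $\phi_j=\phi_{j-1}s_j$, where the $s_j$ are edge or corner factors and $\phi_0$ equals its body $\phi_0^\circ$. Then
$$\phi_j=h_1\cdots h_j\,\phi_j^\circ,\qquad h_j=\phi_{j-1}^\circ\,s_j(s_j^\circ)^{-1}(\phi_{j-1}^\circ)^{-1}.$$
We call the $h_j$ \emph{insertions}. Put $g_{x,y}=u(x,0)\,l(\log y,1)$. We say that $h$ is \emph{bounded at $x+iy$} if $g_{x,y}^{-1}hg_{x,y}=\exp Y$ with $Y\in\g\otimes\fm$ and $|Y|\lesssim1$.

An edge insertion is bounded at every point of its edge, since dilations commute with $L$. A corner insertion is bounded at every point of the altitude of its triangle from that corner, since $U^\pm$ is contracted on approaching the vertex. A geodesic which turns around a corner crosses this altitude. Thus each insertion met by a geodesic is bounded at a point of that geodesic, and these points occur in order.

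\begin{Lem}\label{ray}
Let $h_j$ be bounded at $x+iy_j$, where $y_1\ge y_2\ge\cdots$, and put $g_j=g_{x,y_j}$.
\begin{enumerate}
\item If $\sum_{i\ge j}(y_i/y_j)^{1/2}\le M$ for all $j$, then $v_j=g_j^{-1}\lim_Nh_j\cdots h_Nx$ exists and $|v_j|\lesssim M^{O(1)}$.
\item On points with coordinates in $\fm$ of norm at most $R$, the map $g_1^{-1}h_1\cdots h_Ng_{N+1}$ has Lipschitz constant $\lesssim(N+R)^{O(1)}(y_{N+1}/y_1)^{1/2}$. The same bound holds for its differential.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $a_j=g_j^{-1}g_{j+1}$. It acts on the coordinates as a diagonal matrix of norm $(y_{j+1}/y_j)^{1/2}$. We have $v_j=a_jv_{j+1}+R_j(a_jv_{j+1})$, where $R_j$ is a polynomial map of bounded degree with bounded coefficients in $\fm$. Therefore
$$v_j=\sum_{i\ge j}a_j\cdots a_{i-1}R_i(a_iv_{i+1}).$$
Modulo $\fm^{r+1}$, the right side depends only on the $v_i$ modulo $\fm^r$. Induction on $r$ proves (1), and bounds the intermediate points in (2). Differences of points, or tangent vectors, are propagated by the matrices $(1+S_j)a_j$, where $S_j$ has polynomially bounded entries in $\fm$. When the product is expanded, only boundedly many $S_j$ occur in each non-zero term. This proves (2).
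\end{proof}

\begin{Cor}\label{length}
Fix $\ell_0>0$. If a closed geodesic in $F'$ has length at least $\ell_0$ and crosses $M\geq1$ edges, then $|\ell-\ell^\circ|\lesssim M^{O(1)}$.
\end{Cor}
\begin{proof}
Take its axis as the vertical line in Lemma \ref{ray}. The heights decrease by $e^{-\ell^\circ}$ in each period, and $v_1$ gives the attracting fixed point. Up to sign, $\ell-\ell^\circ$ is the sum over one period of the $t$-components of the cocycles $j(g_j^{-1}h_jg_j,a_jv_{j+1})$.
\end{proof}

Normalize the body of the holonomy $C$ of $\partial_1$ to be $x\mapsto e^{b_1}x$. Let $\phi_0$ be a frame of a vertical edge with foot in $[e^{-b_1},1]$. Consider a point $p>0$ which is a vertex, or is fixed by a non-peripheral element of length at least $\epsilon/2$. It is the body of a well-defined fixed point $\hat p$. Put $\mathrm{pos}(p)=\log x(u_0^{-1}\hat p)$, where $u_0$ is the repelling point of $C$. Then $\mathrm{pos}(Cp)=\mathrm{pos}(p)+b_1$.

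We say that $p$ has \emph{complexity at most $M$} if the element fixing it has translation length at most $M$ in the tree, and its axis is within distance $M$ of the axis of $C$.

\begin{Lem}\label{holder}
If $p,p'\in[1,e^{2b_1}]$ have complexity at most $M$, then
$$|\mathrm{pos}(p)-\mathrm{pos}(p')|\lesssim M^{O(1)}|p-p'|^{1/4}.$$
\end{Lem}
\begin{proof}
Boundedly many vertical edges lie over $[e^{-b_1},e^{3b_1}]$. Their insertions, and those of the corners between them, are bounded at height $y_1=e^{4b_1}$. Hence $u_0$ is bounded, and it suffices to estimate $\hat p$ and $\hat p-\hat p'$.

We reach $p$ by moving horizontally at height $y_1$ and then down. If $p$ is a vertex, the path stops after $O(M)$ insertions. Otherwise it becomes periodic after $O(M)$ insertions, under an element $A$ attracting to $p$. In the coordinate $1/(x-p)$, the endpoints of an edge in the periodic part have opposite signs, and the product of their moduli is $y^{-2}$. The element $A$ increases both moduli, and one of them by a factor at least $e^{\ell^\circ(A)}$. So Lemma \ref{ray}(1) applies with constant $O(M)$. The limit is $\hat p$, since on the periodic part it is obtained by iterating $A$.

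Let $p<p'$. Cut $[p,p']$ at the feet of the vertical edges between them. If there are none, cut it at the vertex where the paths to $p$ and $p'$ separate. This happens after $O(M)$ steps, since axes of non-commuting elements cannot overlap for more than the sum of their translation lengths. Up to reflection, we are reduced to estimating $\hat p-\hat v'$, where $v\le p<v'$ and $(v,v')$ is an edge reached after $O(M)$ insertions.

Let $H$ be the product of these insertions, so that $\hat v'=Hv'$. The edge has height $y(x)=((x-v)(v'-x))^{1/2}$ over $x$. By Lemma \ref{ray},
$$|\hat p-Hp|\lesssim M^{O(1)}y(p)^{1/2},\qquad|\partial_x(Hx)|\lesssim M^{O(1)}y(x)^{-1/2}.$$
Finally $y(p)^2\lesssim v'-p$ and $\int_p^{v'}y(x)^{-1/2}dx\lesssim(v'-p)^{1/2}$.
\end{proof}

\subsection{The identity}
Let $a$ run over the isotopy classes of essential oriented simple arcs from $\partial_1$ to itself. Each determines an embedded pair of pants $P_a$, with generators $A,B$ as in Section \ref{s:basic} on the two sides of the arc. For an interior curve of $F$ we choose the fixed point with $t>0$. For a component of $\partial F$ we choose the marked fixed point. Let $p_a,q_a$ be the bodies of these points, $\cG_a$ the gap, and $\ell_a$ the total length of the components of $\partial P_a$ not in $\partial F$.

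We use two results of Mirzakhani on ordinary hyperbolic surfaces.

\smallskip\noindent(M1) \cite[\S4]{M1} The intervals $(p_a,q_a)$ are disjoint in $\R_+/\<C\>$, and $\sum_a\cG_a^\circ=b_1$. (Her interval of length $\mathcal R$ has been cut in two at the marked point.)

\smallskip\noindent(M2) \cite[Proposition 3.5]{M2}, applied to the double of $F$ and combined with Dehn twists. Fix a pants decomposition, with Fenchel--Nielsen coordinates $(\ell_j,\tau_j)$. If the $\ell_j$ are bounded above, then a curve system with Dehn--Thurston coordinates $(m_j,t_j)$ has length
$$\gtrsim\sum_j\big(m_j(1+|\log\ell_j|)+|t_j\ell_j+m_j\tau_j|\big).$$

Put $|a|=1+\sum_j(m_j+|t_j|)$, using the coordinates of $\partial P_a\setminus\partial F$. The number of arcs with $|a|\le M$ grows polynomially in $M$.

Suppose that $P_a\subset F'$ and that the marking of $F'$ agrees with the choices made for $a$. Suppose also that the components of $\partial P_a$ interior to $F'$ have length at least $\epsilon/2$. The translation lengths of $A$ and $B$ in the tree are $\lesssim|a|$. The distance between the axes of $C$ and $A$ is at most the translation length of $CA=B$, and similarly for $B$. Thus $p_a,q_a$ have complexity $\lesssim|a|$. Since $\cG_a^\circ\lesssim e^{-\ell_a^\circ/2}$, Lemma \ref{holder} and Corollary \ref{length} give
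\begin{equation}\label{gapbound}
|\cG_a|\lesssim|a|^{O(1)}e^{-\ell_a^\circ/8},\qquad|\ell_a-\ell_a^\circ|\lesssim|a|^{O(1)} .
\end{equation}

\begin{Prop}\label{mcshane}
$\sum_a\cG_a=b_1$. The series converges locally uniformly with all derivatives.
\end{Prop}
\begin{proof}
Take $c''=\emptyset$. On compact sets $|a|\lesssim\ell_a^\circ$, so \eqref{gapbound} gives convergence. To find the sum we argue in the spirit of \cite{BS,LM}. Remove from $\R_+/\<C\>$ the intervals with $\ell_a^\circ\le R$. There remain $R^{O(1)}$ intervals, whose endpoints have complexity $\lesssim R$. By (M1) their total length is $\lesssim R^{O(1)}e^{-R/2}$. The difference between $b_1$ and the partial sum is the sum of the increments of $\mathrm{pos}$ over these intervals. It tends to zero by Lemma \ref{holder}.
\end{proof}

\section{Short geodesics}\label{s:short}
Corollary \ref{length} fails for a short curve whose holonomy is close to the Ramond value $k=1$. The next lemma shows that, after integration over $K$, only one power of the length is lost.

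\begin{Lem}\label{short}
Let $\gamma\subset F'$ be a non-peripheral simple closed curve. For any marking there is a chart for $c''$ in which every function $S$ satisfies
$$\Big|\int f_\delta(\ell_\gamma)\,S\,d\kappa\,d\theta\Big|\lesssim\delta^{-1}\sup_\kappa|S|\qquad(0<\delta\le\epsilon),$$
uniformly in $z$, provided the order of the jets is large enough.
\end{Lem}
\begin{proof}
We may assume $\delta/2\le\ell_\gamma^\circ\le\delta$, since otherwise $f_\delta(\ell_\gamma)$ is $0$ or $1$. Choose a triangulation containing an arc which is a loop at $\partial_1$ freely homotopic to $\gamma$. For one of its orientations, $\gamma$ then turns right exactly once, in a triangle adjacent to this arc.

By Proposition \ref{coord}(1), the holonomy is conjugate to $u^+l(t,k)u^-$, where $t$ is linear in $z$ and $u^-\in U^-$ is bounded. The factor $u^+$ is a product of dilates of bounded elements of $U^+$ with body $u(1,0)$. After conjugation by a real dilation, the holonomy is
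\begin{equation}\label{hol}
g=\exp(qY_2+\sqrt q\,Y_1)\;l(t,k)\;\exp(qY_{-2}+\sqrt q\,Y_{-1}).
\end{equation}
Here $q>0$ is real, the $Y_i$ are bounded with values in $\g_i$, and $Y_{\pm2}$ have the standard generators as bodies. From $2\cosh(\ell^\circ_\gamma/2)=2\cosh(t/2)+q^2e^{-t/2}$ we get $q,|t|\lesssim\delta$.

\emph{The map $\kappa\mapsto k^\circ$ is a submersion where $k^\circ=1$.} This is clear if $\gamma$ belongs to a free basis of $\pi_1(F)$. Otherwise $\gamma$ is the whole boundary of a subsurface of $F$, and its holonomy is a product of commutators. The subsurface consists of an odd number of pants, and the three boundary traces of a pants have negative product. So the product of commutators in $SL_2(\R)$ has negative trace, and $-k^\circ$ is a product of commutators in $K$. For $U(1)$ the value $k^\circ=1$ is then impossible. For $SU(2)$ it forces irreducibility, and the commutator map is a submersion at irreducible points \cite{Go}.

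Using a partition of unity in $\kappa$, we may therefore assume one of two things. Either $k^\circ$ stays away from $1$, or $k$ itself is one of the even coordinates and so has no nilpotent part. This change of coordinates does not depend on $z$ and costs finitely many derivatives of $S$. Put $r=\delta+\|k^\circ-1\|$. Since $\dim K=2m-1$, we have $\int_Kr^{-2m}dk\lesssim\delta^{-1}$. It thus suffices to show that the coefficients of $f_\delta(\ell_\gamma)$, as a polynomial in $\theta$, are $\lesssim r^{-2m}$.

Replace the $4m$ components of $Y_{\pm1}$ by $\sqrt r\,\zeta_1,\dots,\sqrt r\,\zeta_{4m}$, where the $\zeta_i$ are new odd generators. Call a nilpotent element \emph{small} if it has the form $\delta Z_{\rm ev}+\sqrt{\delta r}\,Z_{\rm odd}$, with bounded components in the even and odd parts of $\g$. Brackets of small elements are small. The body of $g$ in $SL_2(\R)$ is $\exp(\delta Z)$, with $Z$ in a compact set of hyperbolic elements. After a bounded conjugation, \eqref{hol} becomes $g=e^Yl$ with $l=l(\ell_\gamma^\circ,k)$ and $Y$ small.

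The operator $1-\Ad l$ has an inverse of norm $\lesssim\delta^{-1}$ on $\g_{\pm2}$ and $\lesssim r^{-1}$ on $\g_{\pm1}$. Let $W$ be minus this inverse applied to the components of $Y$ outside $\g_0$. Then $W=W_{\rm ev}+\sqrt{\delta/r}\,W_{\rm odd}$ with bounded components. Since $\delta\le r$, the operator $\mathrm{ad}\,W$ preserves smallness. By the Campbell--Hausdorff formula,
$$e^Wge^{-W}=e^We^Ye^{-W+(1-\Ad l)W}\,l=e^{Y'}l$$
with $Y'$ small. The components of $Y'$ outside $\g_0$ have higher nilpotent order than those of $Y$. After boundedly many steps they vanish.

Hence $(\ell_\gamma-\ell_\gamma^\circ)/\delta$, and with it $f_\delta(\ell_\gamma)$, is a polynomial in $\theta,\zeta$ with bounded coefficients. Its degree in $\zeta$ is at most $4m$. Substituting back $\zeta=O(r^{-1/2})$ gives the bound $r^{-2m}$.
\end{proof}

\section{Recursion for the volumes}\label{s:vol}
Lemma \ref{short} handles one short curve at a time. This is the reason for the independent cutoffs $\delta_i$ in \eqref{Psi}.

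\begin{proof}[Proof of Theorem \ref{recursion}]
We use induction on $2g-2+n$ and Corollary \ref{V03}. For $R\ge1$ put
$$U_R=\sum_af_R(\ell_a)\,\cG_a,\qquad E(\bd,R)=\<\Psi_{\bd}U_R\> .$$
By Proposition \ref{mcshane} and \eqref{gapbound}, when all $\delta_i>0$ we have
\begin{equation}\label{Rlimit}
\lim_{R\to\infty}E(\bd,R)=b_1\<\Psi_{\bd}\> .
\end{equation}

\emph{Step 1: a majorant.} As in the proof of Theorem \ref{exists}, write $E(\bd,R)$ as a combination of integrals over the spaces $T(F)/Tw(c)$. Sort the arcs $a$ according to the splitting $c=c'\sqcup c''$, where $c'$ consists of the curves which cross $\partial P_a$. Sort them further according to the fixed points which they require on the curves of $c''$. There are finitely many classes, and each admits a compatible marking of $F-c''$.

Extend $c$ to a pants decomposition. The group $Tw(c')$ acts freely on each class, with representatives given by $0\le t_j<m_j$ on $c'$. Unfolding these twists, we express $E(\bd,R)$ as a fixed finite combination of integrals in charts for $c''$:
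\begin{equation}\label{unfold}
\int S\prod_i(f_\epsilon-f_{\delta_i})(\ell_{\gamma_i})\prod_{\gamma\in c''}\ell_\gamma\;dz\,d\kappa\,d\theta .
\end{equation}
Here $S$ is the product of $\omega_c$, the characters, the factors $\Upsilon$, and the sum of $f_R(\ell_a)\cG_a$ over the representatives.

On the support, the Fenchel--Nielsen coordinates of the curves outside $c$ stay in a compact set. By (M2),
$$1+\ell_a^\circ\gtrsim|a|+\sum_{\gamma\in c'}\big(|\log\ell^\circ_\gamma|+|\tau_\gamma|\big).$$
An interior component of $\partial P_a$ either belongs to $c''$ or has length at least $\epsilon/2$, because of the factor $\Phi^c$. So \eqref{gapbound} applies, while Corollary \ref{length} bounds $\omega_c$. Summing over $a$, we find $\beta\in(0,1)$ such that, uniformly in $R$,
\begin{equation}\label{major}
|S|\lesssim\prod_{\gamma\in c'}(\ell_\gamma^\circ)^\beta e^{-\beta|\tau_\gamma|}.
\end{equation}
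Up to a constant, $dz$ is the product of $d\ell_\gamma$ over $c''$ and of $d\ell_j\,d\tau_j$ over the other pants curves. This is Wolpert's formula, and also the case $G=PSL_2(\R)$ of Section \ref{s:fat}. Thus the majorant is integrable.

\emph{Step 2: removing the cutoffs.} For fixed $R$, only finitely many representatives contribute, and the curves of $c'$ have lengths bounded below. Hence $E(\bd,R)$ extends continuously to the values $\delta_i=0$, and \eqref{unfold} remains valid there in any chart.

Let $\bd^{(i)}$ be $\bd$ with $\delta_i$ replaced by $0$. We claim that
\begin{equation}\label{onecurve}
|E(\bd,R)-E(\bd^{(i)},R)|\lesssim\delta_i^{\,\beta},
\end{equation}
with a constant which may depend on the other $\delta_j$, but not on $\delta_i$ or $R$. By Corollary \ref{length}, the other cutoffs can be absorbed into $S$ without losing \eqref{major}. If $\gamma_i\in c''$, then $f_{\delta_i}(\ell_{\gamma_i})$ is a function of $z$ alone, and the contribution is $\lesssim\delta_i^2$. If $\gamma_i\in c'$, use the chart of Lemma \ref{short}. The contribution is then $\lesssim\delta_i^{-1}\int_0^{\delta_i}\ell^\beta d\ell$. This proves \eqref{onecurve}.

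Starting from $\bd=0$, choose $\delta_1>0$ small, then $\delta_2>0$ small depending on $\delta_1$, and so on. By \eqref{onecurve} this gives arbitrarily small $\bd$ with positive entries for which $\sup_R|E(\bd,R)-E(0,R)|$ is arbitrarily small. With \eqref{joint} and \eqref{Rlimit} we conclude that
\begin{equation}\label{swap}
b_1V_{g,n}=\lim_{R\to\infty}E(0,R)=\lim_{R\to\infty}\lim_{\delta\to0}\<\Phi_\delta U_R\> .
\end{equation}

\emph{Step 3: Mirzakhani's unfolding.} Let $\delta$ be small in terms of $R$. By the collar lemma, no curve of length at most $\delta$ crosses $\partial P_a$ when $\ell_a^\circ\le R$. In the term of $a$, the function $\Phi_\delta$ is therefore the cutoff of $F-P_a$ times the factors $1-f_\delta$ of the interior curves of $\partial P_a$. All integrands now have compact support.

The $MC(F)$-orbits of oriented arcs correspond to the terms of the recursion. There is one non-separating orbit if $g>0$, and one orbit for each ordered stable splitting. For each $j\in S$ there are two more, in which $\partial_j\subset P_a$ has $t=b_j$ or $t=-b_j$. For $F_1^1$ there is a single orbit, with $t_A=t_B$. The stabilizer of $a$ is the extension of $MC(F-P_a)$ by the twists along $\partial P_a$.

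Unfold each orbit and apply Proposition \ref{glue}. Expand the delta functions on $K$ by
$$\int_K\delta(hk'h^{-1}k'')\,dh=\sum_{\lambda'}\chi_{\lambda'}(-k')\,\chi_{\lambda'}(-k'').$$
This is justified by heat kernel approximation, since the constraints are submersive by the proof of Corollary \ref{chart}. By Proposition \ref{pants}, only the terms in which all three labels of $P_a$ equal $\lambda_1$ survive, and the integral over $P_a$ gives $D_{\lambda_1}$.

We obtain the right side of the recursion, with cut-off volumes and with the extra factors $f_R$ and $1-f_\delta$. Let $\delta\to0$, using the bound noted after the proof of Theorem \ref{exists}. By induction the resulting volumes vanish unless their labels agree, and they are polynomials by \eqref{res} below. Since $D_\lambda(b,x)$ decays exponentially in $x$, we may then let $R\to\infty$. Now \eqref{swap} gives the theorem.
\end{proof}

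\begin{proof}[Proof of Theorem \ref{TR}]
We follow \cite{EO}. The sum $D_\lambda(b,x)+D_\lambda(b,-x)$ does not depend on $x$. So \eqref{Dlap} differs from $2\int_0^\infty\sinh(sx)D_\lambda(b,x)dx$ by a multiple of $1/s$. Comparing Taylor coefficients gives, for every odd polynomial $p$ with Laplace transform $\hat p$,
\begin{equation}\label{res}
\int_0^\infty D_\lambda(b,x)\,p(x)\,dx=\Res_{z=0}\frac{\sinh(bz)\,\hat p(z)}{4z\,y_\lambda(z)}\,dz .
\end{equation}
This is an odd polynomial in $b$. A convolution of odd polynomials is odd, and
$$\sum_\pm D_\lambda(b_1,x\pm b_j)=\sum_\pm D_\lambda(b_1\pm b_j,x).$$
Hence \eqref{res} evaluates every term of the recursion, and each step of it produces an even polynomial.

The Laplace transform of $\sinh(b_1z)/z$ is $(z_1^2-z^2)^{-1}$. The terms with $b_j$ carry an extra factor $2\cosh(b_jz)$, which transforms into $W_{0,2}(z,z_j)+W_{0,2}(-z,z_j)$. For $F_1^1$ we have $p(x)=x/4$, and $\hat p(z)=W_{0,2}(z,-z)$. These are the terms of the stated formula. For $F_0^3$ the formula follows directly from Corollary \ref{V03}.
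\end{proof}

\appendix
\section{Notations and conventions}\label{s:conv}
Our supermanifolds have real underlying manifolds and complex-valued functions. No reality condition on odd coordinates is needed for Berezin integration. Points take values in finite-dimensional local supercommutative algebras, and $x^\circ$ is the body of $x$. Inequalities refer to bodies. Odd variables come in pairs, and $\int\prod_i\eta_i\xi_i\,d\theta=1$. A delta function of a submersion denotes the quotient Berezinian on its zero set.

The supergroup $G$ is unimodular. If it acts on a space of the form $G\times_KY$ preserving a measure, we integrate over the quotient by inserting a function whose integral along each orbit is $1$. By Fubini's theorem the choice does not matter. The measure $\mu$ is the quotient of Haar measure on the $G$-connections on any spine of $F$. It is unchanged by collapsing an edge, so it does not depend on the spine.

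Mapping classes preserve each boundary component, not necessarily pointwise. Quotients by discrete groups are also defined by partitions of unity. With this convention the bosonic volume of $F_1^1$ is $(b^2+4\pi^2)/48$.

\section{Volumes in the special cases}\label{s:ex}
Since $\partial_x^2D=\partial_b^2D$, each step of the recursion is Mirzakhani's step followed by $d_\lambda^{-1}P_\lambda(\partial_{b_1})$. For $\cN=4$ this gives
\begin{gather*}
V_{0,3}=\frac{J^3}2,\qquad V_{1,1}=\frac{J^3(b^2+4\pi^2)}{96}-\frac J8,\\
V_{0,4}=\frac{J^6}8\Big(4\pi^2+\sum_ib_i^2\Big)-\frac{3J^4}2 .
\end{gather*}
For $\cN=2$, with $E_0=q^2/4$, it gives
$$V_{0,3}=E_0,\qquad V_{1,1}=\frac{E_0(b^2+4\pi^2)}{48}-\frac18,$$
in agreement with \cite{TW}.

\end{document}
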